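\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ed}{\mathfrak{e}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Two power laws for critical random linear systems]{Two power laws for the covariance spectrum of critical random linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52, 15A24}
\keywords{Lyapunov equation, elliptic ensemble, weak non-Hermiticity, principal components}

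\begin{document}

\begin{abstract}
We determine the large eigenvalues of the stationary covariance matrix of a noise-driven linear system at its stability threshold. The coupling is a real Gaussian $n\times n$ matrix with correlation $\tau$ between transposed entries, and $\tau$ may tend to one with $n$. We prove that the $k$-th eigenvalue has order $(n/k)^{2/3}+(1-\tau)^2(n/k)^{4/3}$, and we find the exact constant when either term dominates. Partial symmetry therefore produces no intermediate exponents. It only sets the rank $n(1-\tau)^3$ at which one power law turns into the other. The result holds for an arbitrarily small stability margin and for all ranks $k=o(n)$ above the fluctuation scale of the spectral edge.
\end{abstract}

\maketitle

\section{Introduction}
We consider the linear system $\mathrm{d}x_t=(X-a)x_t\dd t+\mathrm{d}B_t$ in $\R^n$, where $B_t$ is a standard Brownian motion and $a$ is a damping parameter. The coupling $X$ is a \emph{real elliptic Ginibre matrix}~\cite{SCSS}: its entries are centred Gaussians, and $x_{ij},x_{ji}$ have variance $1/n$ and correlation $\tau\in[0,1]$ for $i\ne j$. The system is stable when $a$ exceeds $\alpha(X)$, the largest real part of an eigenvalue of $X$. Its stationary covariance
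\begin{equation}\label{Sigma}
\Sigma(a):=\int_0^\infty e^{t(X-a)}e^{t(X^*-a)}\dd t
\end{equation}
then solves the Lyapunov equation $(X-a)\Sigma+\Sigma(X^*-a)=-1$. The eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $\Sigma(a)$ are the variances of the principal components of $x_t$. We show that, as $a$ approaches $\alpha(X)$,
\begin{equation}\label{law}
\lambda_k\quad\text{has order}\quad\Bigl(\frac nk\Bigr)^{2/3}+(1-\tau)^2\Bigl(\frac nk\Bigr)^{4/3}.
\end{equation}

For $\tau=1$ we have $\Sigma(a)=\frac12(a-X)^{-1}$, and the exponent $2/3$ follows from the semicircle law, see~\cite{PR,Pach}. For $\tau<1$ the matrix $X$ is not normal, and its eigenvalues do not determine those of $\Sigma(a)$. Pachitariu et al.~\cite{Pach} proposed the critically normalised system as a model for large neural recordings, in which exponents of roughly $0.75$--$0.8$ are measured. From simulations they suggested the exponent $5/4$ for $\tau=0$ (see the discussion in~\cite{ZV}). Feng~\cite{Feng} recently studied this fully non-symmetric case with an excess damping $\delta\to0$. He proved that the spectrum on the scale $\delta^{-2}$, weighted by variance, converges to an explicit law whose rank curve has exponent $4/3$. The measured values lie between $2/3$ and $4/3$. This raises the question of what partial symmetry does, and in particular whether the exponent varies continuously with $\tau$. Formula~\eqref{law} answers it.

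Several related quantities are understood. The trace of the integrand in~\eqref{Sigma} was computed in~\cite{CM,EKR1}, and for elliptic correlations in~\cite{EKR2}. The spectrum of the covariance at a single frequency was found in~\cite{HS}. For discrete time and $\tau=0$, Zavatone-Veth~\cite{ZV} obtained a closed equation for the limiting spectrum and the exponent $2$, which is also that of critical free perpetuities~\cite{BKS}. His argument uses a rotational symmetry that~\eqref{Sigma} does not have.

We now describe the proof. The $k$-th eigenvalue is associated with the time $T=(n/k)^{2/3}$, and we split~\eqref{Sigma} into three regimes.

The times $t\lesssim T$ give the main contribution. We write it as a frequency integral of $R(\zeta)R(\zeta)^*$, with $R(\zeta):=(\zeta-X)^{-1}$, and compute its moments uniformly in $\tau$. For this we adapt the Chebyshev expansion and the reduction to diagrams of Feldheim and Sodin~\cite{FS}. Traces of products of resolvents decay with the distance between the spectral parameters. This expresses that the singular vectors of $X-\zeta$ and $X-\zeta'$ have a small overlap, a mechanism used for i.i.d.\ matrices in~\cite{CES}. For $T\gg(1-\tau)^{-2}$ the relevant frequencies split into many such nearly orthogonal windows, and adding their contributions gives the exponent $4/3$. For $T\ll(1-\tau)^{-2}$ there is a single window, and the symmetric answer survives.

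The times $t\gg T$ dominate the high moments of $\Sigma(a)$, so they are not small in norm. We show instead that their contribution has small effective \emph{rank}. This uses a Schatten norm with exponent between $4/3$ and $3/2$, and an optimal bound on the number of small singular values of $X-\zeta$. We prove that bound by Girko's Hermitisation~\cite{Girko} and the method of characteristics~\cite{HL,vSW}.

At the longest times, individual eigenvalues of $X$ matter and $\Sigma(a)$ has no deterministic approximation. We remove their invariant subspace and control the remaining matrix by subharmonicity. This is why no lower bound on $a-\alpha(X)$ is needed.

\subsection*{Notations and conventions}
The relations $f\lesssim g$ and $f\sim g$ denote one-sided and two-sided bounds up to constants that do not depend on $n$, $\tau$ or the spectral parameters. We set $\av{A}:=n^{-1}\Tr A$, and $\|A\|_q:=(\Tr(AA^*)^{q/2})^{1/q}$. For $A\ge0$, let $N(A,s)$ be the number of eigenvalues of $A$ larger than $s$. We repeatedly use that
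\begin{equation}\label{weyl}
N(A+B,s+s')\le N(A,s)+N(B,s'),\qquad \Tr(A+B)^r\le\Tr A^r+\Tr B^r
\end{equation}
for $A,B\ge0$ and $0<r\le1$. These are the inequalities of Weyl and Rotfel'd, see~\cite{Bhatia}. An event has \emph{very high probability} if its complement has probability $O(n^{-D})$ for every fixed $D$. Finally, $\E[Z;\Omega]:=\E Z\mathbf 1_\Omega$.

\section{Main results}
\begin{assumption}\label{ass}
Let $\tau=\tau_n\in[0,1-1/n]$ and $\kappa:=1-\tau$. Let $Y,Y'$ be independent $n\times n$ matrices with i.i.d.\ real $\mathcal N(0,1/n)$ entries, let $W:=(Y'+Y'^*)/\sqrt2$, and set
\[
X:=\sqrt\tau\,W+\sqrt\kappa\,Y .
\]
\end{assumption}
Thus $\E x_{ij}x_{kl}=(\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk})/n$. We define
\[
c_*:=\frac{2}{3\pi^2}\int_{-1}^1\sqrt{1-y^4}\dd y=\frac{\sqrt2\,\Gamma(1/4)^2}{9\pi^{5/2}}\approx0.118 .
\]

\begin{theorem}[Covariance spectrum at the stability threshold]\label{main}
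Let $X$ satisfy Assumption~\ref{ass} and fix $\epsilon_0>0$. Let $k=k_n$ satisfy
\begin{equation}\label{range}
k\ge n^{\epsilon_0}\bigl(1+(n\kappa^3)^{1/4}\bigr),\qquad k/n\to0 .
\end{equation}
Let $a>\alpha(X)$ be any random variable such that $(a-\alpha(X))(n/k)^{2/3}\to0$ in probability, and let $\lambda_k$ be the $k$-th largest eigenvalue of $\Sigma(a)$.
\begin{enumerate}
\item[(i)] If $k/(n\kappa^3)\to0$, then $\lambda_k/\bar\lambda\to1$ in probability, with
\[
\bar\lambda:=\frac{2(1-\tau)^2}{1+\tau}\Bigl(\frac{c_*n}{k}\Bigr)^{4/3}.
\]
\item[(ii)] If $k/(n\kappa^3)\to\infty$, then $\lambda_k/\bar\lambda\to1$ in probability, with
\[
\bar\lambda:=\frac12\Bigl(\frac{2n}{3\pi k}\Bigr)^{2/3}.
\]
\item[(iii)] In all cases, the ratio of $\lambda_k$ to $(n/k)^{2/3}+\kappa^2(n/k)^{4/3}$ and its inverse are bounded in probability.
\end{enumerate}
\end{theorem}

\begin{remark}[Phase diagram]
For every fixed $\tau<1$ only case (i) occurs, so the exponent is $4/3$. For $1-\tau=n^{-\beta}$ with $0<\beta<1/3$ both laws appear in the same spectrum, and they meet at $k\sim n^{1-3\beta}$. For $\beta\ge1/3$ the exponent is $2/3$ at all ranks $n^{\epsilon_0}\le k=o(n)$. The threshold $1-\tau\sim n^{-1/3}$ is the scale of weak non-Hermiticity at the spectral edge, known from~\cite{Bender}.
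\end{remark}

\begin{remark}[Comparison with~\cite{Feng}]
For $\tau=0$, the exponent $4/3$ and the limit law in Proposition~\ref{prop:scale} below are due to Feng. To our knowledge, the results for $0<\tau<1$ and the transition between the two exponents are new. Theorem~\ref{main} also concerns a different limit: the damping may be arbitrarily close to the random threshold $\alpha(X)$, and it is not tied to the scale of $\lambda_k$.
\end{remark}

\begin{remark}[Scope]
We treat Gaussian entries only, and we do not compute the crossover function for $k\sim n\kappa^3$. Heuristically, $1+(n\kappa^3)^{1/4}$ eigenvalues of $X$ have real part within one eigenvalue spacing of the right edge. We therefore expect~\eqref{range} to be the natural range, and we make no claim for smaller $k$.
\end{remark}

\section{Proof strategy}
We may assume that $\epsilon:=\epsilon_0/6$ is smaller than $1/100$. Set $\xi:=\epsilon/10$ and
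\begin{gather*}
\ed:=1+\tau,\qquad \delta_*:=n^{-2/3}+(\kappa/n)^{1/2},\qquad \delta_0:=n^\epsilon\delta_*,\qquad k_*:=n\delta_*^{3/2},\\
\rho(\delta):=\kappa+\sqrt\delta,\qquad u(\delta):=\delta/\rho(\delta),\qquad v_0:=u(\delta_0)/\log n,\qquad \Sigma_\delta:=\Sigma(\ed+\delta).
\end{gather*}
Then $k_*\sim1+(n\kappa^3)^{1/4}$ and $\kappa+u(\delta)\sim\rho(\delta)$. Moreover,
\begin{equation}\label{large}
n\,u(\delta)^2\rho(\delta)=n\delta^2/\rho(\delta)\gtrsim n^{3\epsilon/2},\qquad\delta\ge\delta_0 .
\end{equation}

For $\zeta\notin[-2\sqrt\tau,2\sqrt\tau]$ we use the coordinates
\[
\zeta=z+\tau/z,\qquad z=e^{v+\ii\theta},\qquad |z|>\sqrt\tau .
\]
The level sets of $v$ are ellipses, and $v=0$ bounds the limiting spectrum of $X$. Put $\varphi(v):=e^v+\tau e^{-v}-\ed$. For bounded $v\ge0$ we have $\varphi\sim v(\kappa+v)$, $\varphi'\sim\kappa+v$ and $\varphi''\sim1$. For $0<\gamma\le1$, the line $\zeta=\ed+\gamma+\ii\omega$, $\omega\in\R$, is given by
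\begin{equation}\label{line}
\varphi(v)=\frac{\ed+\gamma}{\cos\theta}-\ed,\qquad\omega=\varphi'(v)\sin\theta,\qquad|\theta|<\frac\pi2 .
\end{equation}
Hence $v$ increases with $|\theta|$ on this line, and for $|\theta|\le1$
\begin{equation}\label{geom}
\kappa+v\sim\frac{\mathrm d\omega}{\mathrm d\theta}\sim r,\qquad v\sim\frac{\gamma+\theta^2}{r},\qquad r:=\kappa+\sqrt\gamma+|\theta| .
\end{equation}
For $|\theta|\ge1$ we have $v\gtrsim1$ and $|z|\sim|\omega|$.

We use the rigidity of the GOE eigenvalues $\mu_i$ of $W$~\cite{EYY}. With very high probability,
\begin{equation}\label{rigid}
\|W\|\le2+n^{\xi-2/3},\qquad\sup_{E}\bigl|\#\{\mu_i\le E\}-n\mu_{\rm sc}((-\infty,E])\bigr|\le n^\xi,
\end{equation}
where $\mu_{\rm sc}$ is the semicircle law on $[-2,2]$.

\begin{lemma}[A priori bounds]\label{lem:apriori}
There is an event $\Omega$ with $\Prob(\Omega)\to1$ on which \eqref{rigid} holds, $\|X\|\le4$, $\int_{|\zeta|\le6}\|R(\zeta)\|^{1/2}\dd^2\zeta\le n^2$, and $X$ has no eigenvalue with $v\ge v_0$. In particular, $\alpha(X)<\ed+\delta_0/2$ on $\Omega$. Moreover,
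\begin{equation}\label{HS}
\E[\av{R(\zeta)R(\zeta)^*};\Omega]\lesssim\frac1{|z|^2-1},\qquad v\ge v_0 .
\end{equation}
\end{lemma}

The next three propositions correspond to the three time regimes. For a sequence $\delta\to0$ we set $\ell:=(2\delta/\ed)^{1/2}$. We distinguish the \emph{elliptic regime} (E), where $\delta/\kappa^2\to0$, from the \emph{symmetric regime} (S), where $\delta/\kappa^2\to\infty$, and define
\begin{align*}
\text{(E)}\quad&s_\delta:=\frac{\ed\kappa^2}{2\delta^2},&\nu(x)&:=\frac1{2\pi^2}\int_x^\infty\!\!\int_\R\Bigl(\frac1t-(1+y^2)^2\Bigr)_+^{1/2}\dd y\,\frac{\mathrm dt}t,\\
\text{(S)}\quad&s_\delta:=\frac1{2\delta},&\nu(x)&:=\frac2{3\pi}\Bigl(\frac1x-1\Bigr)_+^{3/2}.
\end{align*}
In both regimes $s_\delta\sim u(\delta)^{-2}$, and $\nu(x)>0$ exactly when $x<1$.

\begin{proposition}[Spectrum at positive damping]\label{prop:scale}
Let $\delta\to0$, $\delta\ge\delta_0$, be in regime (E) or (S). Then $N(\Sigma_\delta,xs_\delta)/(n\ell^3)\to\nu(x)$ in probability for every $x>0$.
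\end{proposition}

\begin{proposition}[Long times have small rank]\label{prop:long}
Let $q:=7/5$ and fix $b>0$. For $\delta_0\le\delta\le1$ and $s>0$ we have
$N(\Sigma_{\delta_0},(1+2b)s)\le N(\Sigma_\delta,s)+Z$ on $\Omega$, where $Z\ge0$ and
\[
\E[Z;\Omega]\le C_b\,n\Bigl(\frac{\sqrt\delta}{s}+\frac{\kappa^q\min(\delta,\kappa^2)^{3/2-q}}{s^{q/2}}\Bigr).
\]
\end{proposition}

\begin{proposition}[Passage to the threshold]\label{prop:thr}
Fix $b>0$. With probability tending to one, $|\alpha(X)-\ed|\le n^\epsilon\delta_0$ and
\[
N(\Sigma(a),(1+b)s+1)\le N(\Sigma_{\delta_0},s)+n^{5\epsilon}k_*\qquad\text{for all }a>\alpha(X),\ s>0 .
\]
\end{proposition}

The last two propositions rely on the following estimate near the tip of the ellipse. It applies on both sides of the boundary.

\begin{proposition}[Small singular values and the determinant]\label{prop:flow}
There are constants $c_0,C>0$ with the following property. Let $\delta_0\le\Delta\le c_0\kappa^2$, $|\zeta-\ed|\le\kappa^2/10$ and $|v(\zeta)|\le\Delta/\kappa$. Let $\sigma_i$ be the singular values of $X-\zeta$, and put $\eta_*:=\Delta^{3/2}/\kappa$. With very high probability there is $\eta\in[\eta_*,C\eta_*]$ such that
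\[
\#\{\sigma_i\le\eta\}+\Bigl|\frac12\sum_i\log(\sigma_i^2+\eta^2)-\log|\det(\sqrt\tau W-\zeta)|\Bigr|\le\frac{Cn\Delta^2}{\kappa}.
\]
\end{proposition}

Section~\ref{sec:main} deduces Theorem~\ref{main} from these statements. Section~\ref{sec:diag} develops the diagram expansion and proves Lemma~\ref{lem:apriori}. The four propositions are proved in Sections~\ref{sec:scale}--\ref{sec:thr}.

\section{The two power laws: Proof of Theorem~\ref{main}}\label{sec:main}
In case (i) we use regime (E) and set $(\beta,\nu_0):=(3/4,c_*)$. In case (ii) we use regime (S) and set $(\beta,\nu_0):=(3/2,2/(3\pi))$. In both cases $x^\beta\nu(x)\to\nu_0$ as $x\to0$. It suffices to show that, for every $c>0$,
\begin{equation}\label{goal}
N(\Sigma(a),c\bar\lambda)/k\to c^{-\beta}\qquad\text{in probability}.
\end{equation}

Fix $b,x\in(0,1)$, put $s:=c\bar\lambda$, and define $\delta$ by $xs_\delta=s$. For fixed $c,x$ we have $\delta\sim(k/n)^{2/3}\gtrsim n^{4\epsilon}\delta_*$, so $\delta\ge\delta_0$ lies in the stated regime. The definitions give
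\[
n\ell^3=(1+o(1))\,k\,c^{-\beta}x^\beta/\nu_0 .
\]
By Proposition~\ref{prop:scale}, $N(\Sigma_\delta,s)/k\to c^{-\beta}x^\beta\nu(x)/\nu_0$ in probability.

By Proposition~\ref{prop:thr}, $a\le\ed+\delta$ with probability tending to one, and then $\Sigma(a)\ge\Sigma_\delta$. Since $s\to\infty$ and $n^{5\epsilon}k_*=o(k)$, Propositions~\ref{prop:long} and~\ref{prop:thr} give, with probability tending to one,
\[
N(\Sigma(a),s)\ge N(\Sigma_\delta,s),\qquad N(\Sigma(a),(1+3b)s)\le N(\Sigma_\delta,s)+Z+o(k).
\]
The bound on $\E[Z;\Omega]$ has order $n\delta^{3/2}(x^{-7/10}+o(1))$ in regime (E), and $n\delta^{3/2}(x^{-1}+o(1))$ in regime (S). Thus $\limsup_n\E[Z;\Omega]/k\le C_{b,c}\,x^{1/20}$. Letting $x\to0$ and then $b\to0$ proves~\eqref{goal}, since $c$ is arbitrary.

For (iii) we pass to subsequences, so only the case $k\sim n\kappa^3$ remains. Let $b_n\to\infty$ sufficiently slowly. Applying (i) to $\lfloor k/b_n\rfloor$ and (ii) to $\lceil kb_n\rceil$ gives $b_n^{-1}\le\kappa^2\lambda_k\le b_n^2$ with probability tending to one. As $b_n$ may grow arbitrarily slowly, (iii) follows.\qed

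\section{Products of resolvents: Proof of Lemma~\ref{lem:apriori}}\label{sec:diag}
Define the Chebyshev polynomials by $U_{-1}=0$, $U_0=1$ and $U_{j+1}(x)=xU_j(x)-\tau U_{j-1}(x)$. With $L:=\lceil(\log n)^2/v_0\rceil$ set
\[
R_L(\zeta):=\sum_{j=0}^Lz^{-j-1}U_j(X).
\]
The recursion gives
\begin{equation}\label{trunc}
(\zeta-X)R_L(\zeta)=1-z^{-L-1}U_{L+1}(X)+\tau z^{-L-2}U_L(X).
\end{equation}
Fix either $p\ge2$ and $h\in\{1,2\}$, or $p=h=1$. Put $P:=hp$. Divide $\{1,\dots,P\}$ into $h$ cyclically ordered groups of size $p$, and let $i^+$ be the successor of $i$ in its group. We study
\[
\mathcal M:=\E\prod_{\text{groups }I}\Bigl\langle\prod_{i\in I}R_L(\zeta_i)R_L(\zeta_i)^*\Bigr\rangle .
\]

\subsection{Pairings and diagrams}
We draw each trace as a polygon with $2p$ \emph{sides}, labelled alternately by $z_i$ and $\bar z_i$. A factor $U_j(X)$ or $U_j(X)^*$ is a side made of $j$ \emph{letters}. Each letter stands for an entry of $X$, with the row index at its \emph{tail} and the column index at its \emph{head}. The \emph{corners} between letters carry the summation indices.

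Wick's formula pairs the letters in two ways. A \emph{parallel} pair identifies the two heads and the two tails, and has weight $1/n$. An \emph{antiparallel} pair identifies each head with the other tail, and has weight $\tau/n$. An antiparallel pair of consecutive letters in a side replaces $X^2$ by $\tau$. On the other hand,
\[
U_j(x)=\sum_A(-\tau)^{|A|}x^{j-2|A|},
\]
where $A$ runs over the collections of disjoint pairs of consecutive elements of $\{1,\dots,j\}$. By inclusion--exclusion, using $U_j(X)$ instead of $X^j$ removes exactly the pairings that contain such a pair.

Gluing the paired letters gives a graph with $m$ edges and $V$ vertices. The pairing contributes $n^{-d}$ times a factor $\tau$ for each antiparallel edge, where
\[
d:=m+h-V
\]
is its \emph{defect}. Clearly $d\ge0$, with equality exactly when the graph consists of $h$ disjoint trees.

We now add one letter at each end of every side. At each of the $2P$ junctions between sides we join the two new letters into a parallel pair. This does not change $d$. After this padding, the vertices of degree one are exactly the $2P$ junctions.

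At every other vertex each corner joins a head to a tail. The end of a parallel edge brings two heads or two tails, and the end of an antiparallel edge brings one of each. Hence \emph{the number of parallel edge ends at such a vertex is even}. In particular, the two edges at a vertex of degree two have the same type, and we merge them. When no vertex of degree two remains, we call the result a \emph{diagram} $\Gamma$. It is itself a pairing, with the same defect. The original pairing is determined by $\Gamma$ and a positive length for each edge.

For $p=h=1$ and $d=0$ the diagram is a single edge, and we define its value to be $(|z_1|^2-1)^{-1}$. Every other diagram has $2P$ distinct leaf edges, and we call its remaining edges \emph{inner}. Summing over the length of an edge $e$ whose letters have labels $z,z'$ gives
\[
\psi_e:=\frac1{zz'-1}\quad\text{(parallel)},\qquad\psi_e:=\frac\tau{zz'-\tau}\quad\text{(antiparallel)}.
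\]
Taking the padding into account, the value of $\Gamma$ is
\begin{equation}\label{val}
\operatorname{Val}(\Gamma):=n^{-d}K\prod_{e\text{ inner}}\psi_e,\qquad K:=\prod_{i=1}^P\frac1{(|z_i|^2-1)\bigl(1-(\bar z_iz_{i^+})^{-1}\bigr)} .
\end{equation}

\begin{lemma}[Diagram expansion]\label{lem:diag}
Let $w:=\min(1,v_1,\dots,v_P)\ge v_0$. For every $D$ there is $d_0$ such that
\begin{equation}\label{expansion}
\mathcal M=\sum_{\Gamma:\,d\le d_0}\operatorname{Val}(\Gamma)+O\Bigl(n^{-D}\prod_i|z_i|^{-2}\Bigr),
\end{equation}
and the sum has boundedly many terms. Except for the single edge,
\begin{equation}\label{valbound}
|\operatorname{Val}(\Gamma)|\lesssim|K|\,\bigl(w^{2-p}(\kappa+w)^{1-p}\bigr)^h\,\bigl(nw^2(\kappa+w)\bigr)^{-d}.
\end{equation}
\end{lemma}

\begin{proof}
The sum of $\deg-2$ over the vertices of degree at least three equals $2d-2h+2P$. Such a vertex has at most $3(\deg-2)$ edge ends. By parity, at most $2(\deg-2)$ of them are parallel. The leaf edges use $2P$ parallel ends, so
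\begin{equation}\label{edges}
\begin{split}
\#\{\text{inner edges}\}&\le3d-3h+2P,\\
\#\{\text{parallel inner edges}\}&\le2d-2h+P .
\end{split}
\end{equation}
We have $|\psi_e|\lesssim1/w$ for parallel edges and $|\psi_e|\lesssim1/(\kappa+w)$ for antiparallel ones. This proves~\eqref{valbound}.

Next we count the diagrams with $m$ edges and defect $d\ge1$. There are at most $C^m$ choices of side lengths. Let $G$ be an $m\times m$ GOE matrix with off-diagonal variance one. For given side lengths, the sum of $m^V$ over all pairings is the expectation of a product of $h$ traces of powers of $G$, of total degree $2m$. It is therefore at most $m^h\E\|G\|^{2m}\le m^h(Cm)^m$. So at most $C^mm^d$ pairings have $V=m+h-d$. Since $m\le3d+4P$, there are at most $(Cd)^d$ diagrams of defect $d$.

For each of them we sum over the lengths, using only $|z_i|\ge1$. The total length is $O(L)$, and in particular $d\lesssim L$. By~\eqref{edges} we can select $\min(m,2d+3P)$ edges that include all the parallel ones. Their lengths can be chosen in at most
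\[
\sum_{j\le2d+3P}\binom{CL}{j}\le(CL/d)^{2d+3P}
\]
ways. At most $d+P$ edges remain. They are antiparallel, so each contributes at most $\sum_{j\le CL}\tau^j\lesssim L':=\min(L,1/\kappa)$. By~\eqref{large}, $L^2L'/n\le n^{-\epsilon}$. Hence the total contribution of defect $d\ge1$ to $\mathcal M$ is at most
\begin{equation}\label{tail}
n^{4P}\Bigl(\frac{CL^2L'}{n}\Bigr)^d\prod_i|z_i|^{-2}\le n^{4P}(Cn^{-\epsilon})^d\prod_i|z_i|^{-2}.
\end{equation}
This disposes of $d>d_0$. For $d\le d_0$ we may drop the upper bound on the side lengths, because $e^{-cLv_0}$ is smaller than any power of $1/n$.
\end{proof}

\subsection{Conclusion of the proof}
Apply~\eqref{tail} with $p=h=1$, $z_1=1$ and $L+1$ in place of $L$. All pairings have non-negative weight, so $\sum_{j\le L+1}\E\av{U_j(X)U_j(X)^*}\lesssim n^4$. With probability tending to one, $\|U_j(X)\|\le n^3$ for all $j\le L+1$. On this event~\eqref{trunc} shows that $\zeta-X$ is invertible for $v\ge v_0$, and
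\begin{equation}\label{RL}
\|R(\zeta)-R_L(\zeta)\|\le n^{-100}/|z|,\qquad\|R_L(\zeta)\|\le n^5/|z| .
\end{equation}
Thus $\alpha(X)\le\ed+\varphi(v_0)<\ed+\delta_0/2$. The bound~\eqref{HS} follows from~\eqref{RL} and Lemma~\ref{lem:diag} with $p=h=1$.

The bound $\|X\|\le4$ is standard. For the integral we use the distance argument of~\cite{SST}. If the least singular value of $X-\zeta$ is at most $t$, some column is within $t\sqrt n$ of the span of the others. Condition on $W$ and on the other columns, and take the inner product of this column with a unit normal to their span. Its real or imaginary part is Gaussian with variance at least $\kappa/(2n)\ge1/(2n^2)$. Therefore $\Prob(\|R(\zeta)\|\ge1/t)\lesssim n^{5/2}t$, and $\E\|R(\zeta)\|^{1/2}\lesssim n^{5/4}$. Markov's inequality completes the proof, with $\Omega$ the intersection of all these events and~\eqref{rigid}.\qed

\section{Spectrum at positive damping: Proof of Proposition~\ref{prop:scale}}\label{sec:scale}
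By Plancherel's theorem, $\Sigma_\delta=(2\pi)^{-1}\int R R^*\dd\omega$ along $\zeta=\ed+\delta+\ii\omega$ on $\Omega$. By~\eqref{RL} we may replace $R$ by $R_L$. Fix $M\ge1$ and split the integral as $\Sigma^\le+\Sigma^>$, according to whether $|\theta|\le M\ell$. We write $u=u(\delta)$, $\rho=\rho(\delta)$ and $s=s_\delta$. We will use that
\begin{equation}\label{decay}
|\bar z_iz_j-1|\gtrsim v_i+v_j+|\theta_i-\theta_j|,\qquad|\theta_i|,|\theta_j|\le1 .
\end{equation}

\subsection{High frequencies}
For $p=2$ and $h=1$, Lemma~\ref{lem:diag} gives $|\mathcal M|\lesssim|K|/(\kappa+w)$. The part of $\Sigma^>$ with $|\theta|\ge1$ thus has second moment $O(1)$. For the other part we may assume $|\theta_1|\le|\theta_2|\le1$. By~\eqref{geom}, $r/v\sim1+\kappa^2/(\delta+\theta^2)$, so $r_2/v_2\lesssim r_1/v_1$. Its second moment is therefore bounded by a constant times
\[
\iint\frac{r_1}{v_1^2}\,\frac{\mathrm d\theta_1\dd\theta_2}{(v_1+|\theta_1-\theta_2|)^2}\lesssim\int_{M\ell}^1\frac{r}{v^3}\dd\theta\lesssim\int_{M\ell}^1\frac{\kappa^4+\theta^4}{\theta^6}\dd\theta\lesssim\frac{\rho^4}{M\delta^{5/2}} .
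\]
Since $\ell^3s^2\sim\rho^4\delta^{-5/2}\to\infty$, we obtain, with $C$ independent of $M$,
\begin{equation}\label{high}
\E\av{(\Sigma^>)^2}\le(C/M+o(1))\,\ell^3s^2 .
\end{equation}

\subsection{Reduction to trees}
Fix $p\ge2$. Constants may now depend on $p$ and $M$. For $|\theta|\le M\ell$ we have $v\sim u$ and $r\sim\rho$. By~\eqref{decay},
\begin{equation}\label{dom}
|K|\lesssim u^{-2P}\prod_i\bigl(1+|\theta_i-\theta_{i^+}|/u\bigr)^{-1}.
\end{equation}
The $p$-fold convolution of $(1+|x|)^{-1}$ is bounded, by Young's inequality. Hence $\int|K|\prod_i\mathrm d\omega_i\lesssim(\rho^p\ell u^{-p-1})^h$. By~\eqref{valbound}, a diagram of defect $d$ contributes $O((\ell^3s^p)^h(nu^2\rho)^{-d})$ to $\E\av{(\Sigma^\le)^p}^h$.

Let $\mathfrak m_p$ be the contribution of $d=0$ for $h=1$. For $h=2$ this contribution is $\mathfrak m_p^2$. By~\eqref{large} and Chebyshev's inequality,
\begin{equation}\label{conc}
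\av{(\Sigma^\le)^p}=\mathfrak m_p+o(\ell^3s^p)\qquad\text{in probability}.
\end{equation}

A diagram with $d=0$ and $h=1$ is a plane tree with $2p$ leaves and no vertex of degree two. It is dual to a set of non-crossing diagonals in a $2p$-gon with vertices $z_1,\bar z_1,\dots,z_p,\bar z_p$. The diagonals are the inner edges. A diagonal is parallel exactly when it joins some $z_i$ to some $\bar z_j$. There are at most $p-2$ parallel diagonals, with equality exactly when they form a quadrangulation.

\subsection{The elliptic regime}
Here $u=(1+o(1))\delta/\kappa$, $u/\ell\to0$ and $\ell/\kappa\to0$. For $\theta=\ell y$ with $|y|\le M$, equation~\eqref{line} gives
\[
v=(1+o(1))\,u(1+y^2),\qquad\mathrm d\omega/\mathrm d\theta=(1+o(1))\kappa .
\]
Each antiparallel edge has weight $(1+o(1))\tau/\kappa$. Diagrams with fewer than $p-2$ parallel diagonals gain a factor $u/\kappa$ in~\eqref{valbound} and are negligible. In a quadrangulation, each of the $p-1$ faces may contain one of its two antiparallel diagonals. Summing over these choices gives $(1+2\tau/\kappa)^{p-1}=(\ed/\kappa)^{p-1}$.

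Substitute $\theta_1=\ell y$ and $\theta_i=\theta_1+2u(1+y^2)x_i$, with $x_1=0$. Dominated convergence, justified by~\eqref{dom}, yields
\begin{equation}\label{mp}
\mathfrak m_p=\kappa\ed^{p-1}J_p\,\frac{\ell}{2\pi}\int_{-M}^M\bigl(2u(1+y^2)\bigr)^{1-2p}\dd y+o(\ell^3s^p),
\end{equation}
where
\[
J_p:=\sum_{\mathcal Q}\int_{\R^{p-1}}\prod_{\{z_i,\bar z_j\}\in\mathcal Q}\frac1{1+\ii(x_i-x_j)}\prod_{i=2}^p\frac{\mathrm dx_i}{2\pi}.
\]
The sum is over quadrangulations, and the first product is over their $3p-2$ edges, boundary edges included.

To find $J_p$ we use the discrete-time covariance $S:=\sum_{j\ge0}g^j\mathsf c^j\mathsf c^{*j}$, where $0<g<1$ and $\mathsf c$ is a circular element. The recursion below is equivalent to the one in~\cite{ZV}. Let $S_p$ be the $p$-th moment of $S$. Take $\tau=0$ and $z_i=g^{-1/2}e^{\ii\theta_i}$, and average the $d=0$ term over all $\theta_i\in[-\pi,\pi]$. The result is $g^pS_p$. The computation that gave~\eqref{mp} now shows that $(1-g)^{2p-1}S_p\to J_p$ as $g\uparrow1$. This also holds for $p=1$, with $J_1:=1$.

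Read $\mathsf c$ and $\mathsf c^*$ as up and down steps. In a non-crossing pairing, the word between two paired letters is balanced, so paired letters are at the same height. We may therefore replace $\mathsf c^j$ in $S$ by $\mathsf c_1\cdots\mathsf c_j$, with free circular elements $\mathsf c_i$. Thus $S$ has the law of $1+g\,\mathsf cS'\mathsf c^*$, where $S'$ is a copy of $S$ free from $\mathsf c$. The free cumulants of $\mathsf cS'\mathsf c^*$ are the moments of $S'$~\cite[Lecture 12]{NS}. So the $p$-th free cumulant of $S$ is $g^pS_p$ for $p\ge2$. Separating the partitions with one and with two blocks in the moment--cumulant formula gives
\[
(1-g^p)S_p=\frac p2\sum_{j=1}^{p-1}S_jS_{p-j}+O\bigl((1-g)^{3-2p}\bigr).
\]
Hence $J_p=\frac12\sum_{j=1}^{p-1}J_jJ_{p-j}$, that is, $J_p=2^{1-p}\mathrm{Cat}_{p-1}$ with the Catalan numbers.

We have $\kappa\ed^{p-1}(2u)^{1-2p}=(1+o(1))\ell^2(s/2)^p$, and for $A>0$
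\[
4^{-p}\mathrm{Cat}_{p-1}A^{1-2p}=\frac1{2\pi}\int_0^\infty t^{p-1}\Bigl(\frac1t-A^2\Bigr)_+^{1/2}\dd t .
\]
So~\eqref{mp} becomes
\begin{equation}\label{limit}
\frac{\mathfrak m_p}{\ell^3s^p}\to\int t^p\,\nu_M(\mathrm dt),
\end{equation}
where $\nu_M$ has density $(2\pi^2t)^{-1}\int_{-M}^M(1/t-(1+y^2)^2)_+^{1/2}\dd y$.

\subsection{The symmetric regime}
Now $\kappa/\ell\to0$ and $\ell^2/\delta\to1$. For $\theta=\ell y$ with $|y|\le M$, equation~\eqref{line} gives $v=(1+o(1))\ell\sqrt{1+y^2}$. Consequently $\ell\psi_e$, $\ell^{2p}K$ and $\ell^{-2}\mathrm d\omega/\mathrm dy$ converge uniformly, to limits that do not depend on the sequence $\kappa$. There are at most $2p-3$ inner edges. Hence $\mathfrak m_p/(\ell^3s^p)$ converges, and we may compute the limit with $\kappa=0$.

For $\kappa=0$ the pairings with $d=0$ compute semicircle moments, so
\[
\mathfrak m_p=\int\Bigl(\frac1{2\pi}\int_{|\omega|\le\omega_M}\frac{\mathrm d\omega}{(2+\delta-x)^2+\omega^2}\Bigr)^p\mu_{\rm sc}(\mathrm dx),
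\]
where $\omega_M/\delta\to M':=2M\sqrt{1+M^2}$. Substituting $x=2-\delta E$ gives~\eqref{limit} again. This time $\nu_M$ is the image of $\pi^{-1}\sqrt E\dd E$ on $(0,\infty)$ under
\[
E\mapsto\frac2{\pi(1+E)}\arctan\frac{M'}{1+E}.
\]

\subsection{Conclusion of the proof}
In both regimes $t^2\nu_M(\mathrm dt)$ is a finite measure on $[0,1]$ without atoms. By~\eqref{conc}, \eqref{limit} and the method of moments, $N(\Sigma^\le,xs)/(n\ell^3)\to\nu_M((x,\infty))$ in probability. Moreover, $\nu_M((x,\infty))\uparrow\nu(x)$ as $M\to\infty$. For $0<b<x$, inequality~\eqref{weyl} gives
\[
N(\Sigma^\le,xs)\le N(\Sigma^\le+\Sigma^>,xs)\le N(\Sigma^\le,(x-b)s)+(bs)^{-2}\Tr(\Sigma^>)^2 .
\]
We use~\eqref{high} and let $n\to\infty$, $M\to\infty$ and $b\to0$, in this order.\qed

\section{Small singular values: Proof of Proposition~\ref{prop:flow}}\label{sec:flow}
We condition on $W$ satisfying~\eqref{rigid} and put $B:=\sqrt\tau W-\zeta$. The assumptions give $n\Delta^2/\kappa\ge n^{2\epsilon}$ and $n\kappa^3\ge n\kappa\Delta\ge n^\epsilon$. Since $\ed-2\sqrt\tau\ge\kappa^2/4$, we have $|B|\ge\kappa^2/8$.

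Expanding in the $U_j$ shows that $\int|\zeta-\sqrt\tau x|^{-2}\mu_{\rm sc}(\mathrm dx)=(|z|^2-\tau)^{-1}$. By~\eqref{rigid}, $\av{|B|^{-2}}$ differs from this by $O(n^{\xi-1}\kappa^{-4})$. Also by~\eqref{rigid}, at least $cn\kappa^3$ eigenvalues of $|B|$ have order $\kappa^2$. It follows that, for $0\le\eta_0\le\kappa^2$,
\begin{equation}\label{init}
\kappa\av{|B|^{-2}}=1+O(\Delta/\kappa^2),\qquad\av{|B|^{-2}(|B|^2+\eta_0^2)^{-1}}\sim\kappa^{-5}.
\end{equation}

Let $A_t:=B+Y_t$, where the entries of $Y_t$ are independent real Brownian motions of variance $t/n$. We realise $X-\zeta$ as $A_\kappa$. Define
\[
F_t(\eta):=\tfrac12\av{\log(A_tA_t^*+\eta^2)},\qquad g_t:=\partial_\eta F_t,\qquad G:=\begin{pmatrix}-\ii\eta&A_t\\A_t^*&-\ii\eta\end{pmatrix}^{-1}.
\]
Both diagonal blocks of $G$ have trace $\ii ng$, and $\|G\|_2^2=2ng/\eta$. By It\^o's formula the drift of $F$ is
\[
\frac{g^2}2-\frac1{4n^2}\Re\Tr\bigl(G_{12}G_{12}^t+G_{21}G_{21}^t\bigr)=\frac{g^2}2+O\Bigl(\frac g{n\eta}\Bigr).
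\]
The transposed terms come from the real noise, and we have bounded them by the Ward identity as in~\cite[Section 5]{CES}. The martingale part of $F$ has quadratic variation rate $O(g/(n^2\eta))$. Since $\partial_\eta G=\ii G^2$, the drift of $g$ is $g\,\partial_\eta g+O(g/(n\eta^2))$, and its quadratic variation rate is $O(g/(n^2\eta^3))$.

Let $\eta_0:=C_1\kappa\sqrt\Delta$, with $C_1$ large. We then take $c_0$ so small that $\eta_0\le\kappa^2$. Solve $\dot\eta_t=-g_t(\eta_t)$ until $t=\kappa$ or $\eta_t=\eta_*$. Along this curve the term $g\,\partial_\eta g$ cancels, and $g\dd t=-\mathrm d\eta$. Until $\eta_t$ reaches a given level $\eta$, the total drift of $g_t(\eta_t)$ is thus $O(1/(n\eta))$, and its quadratic variation is $O(1/(n\eta)^2)$. We apply the exponential martingale inequality at dyadic levels, and argue likewise for $F$. With $\bar g:=g_0(\eta_0)\sim C_1\sqrt\Delta$ we obtain, with very high probability,
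\begin{equation}\label{char}
|g_t(\eta_t)-\bar g|\le\frac{n^\xi}{n\eta_t},\qquad F_t(\eta_t)=F_0(\eta_0)-\frac12\int_0^tg_{t'}(\eta_{t'})^2\dd t'+O(n^{\xi-1}).
\end{equation}
The first bound is $o(\bar g)$, and its time integral is $O(n^{2\xi}/(n\bar g))=o(\eta_*)$. Hence $\eta_t=\eta_0-t\bar g+o(\eta_*)$. By~\eqref{init},
\[
\eta_0-\kappa\bar g=\eta_0\bigl(1-\kappa\av{|B|^{-2}}\bigr)+\kappa\eta_0^3\av{|B|^{-2}(|B|^2+\eta_0^2)^{-1}}.
\]
The first term is $O(C_1\eta_*)$, and the second has order $C_1^3\eta_*$. For large $C_1$ the curve therefore reaches $t=\kappa$, at a point $\eta\in[\eta_*,C\eta_*]$. Consequently
\[
\#\{\sigma_i\le\eta\}\le2n\eta\,g_\kappa(\eta)\lesssim n\Delta^2/\kappa .
\]

By~\eqref{char}, $F_\kappa(\eta)=F_0(\eta_0)-\kappa\bar g^2/2+O(n^{2\xi-1})$. By~\eqref{init} and $\kappa\bar g=\eta_0+O(\eta_*)$, both $F_0(\eta_0)-F_0(0)$ and $\kappa\bar g^2/2$ equal $\eta_0^2/(2\kappa)+O(\Delta^2/\kappa)$. Hence $F_\kappa(\eta)=F_0(0)+O(\Delta^2/\kappa)$, which is the remaining claim.\qed

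\section{Long times: Proof of Proposition~\ref{prop:long}}\label{sec:long}
Let $\gamma$ run over the numbers $2^{-j}\delta>\delta_0/2$, $j\ge0$. Then
\[
e^{-2\delta_0t}\le(1+b)e^{-2\delta t}+C_b\sum_\gamma(\gamma t)^2e^{-2\gamma t},\qquad t\ge0 .
\]
Indeed, the first term suffices for $2\delta t\le\log(1+b)$. The smallest $\gamma$ suffices for $t\ge1/\delta_0$. In between, some $\gamma t$ is bounded above and below. By Plancherel's theorem,
\[
\Sigma_{\delta_0}\le(1+b)\Sigma_\delta+C_b\sum_\gamma T_\gamma,\qquad T_\gamma:=\gamma^2\int_\R R'(\zeta)R'(\zeta)^*\dd\omega,
\]
where $\zeta=\ed+\gamma+\ii\omega$. We claim that $T_\gamma\le T_\gamma^{(1)}+T_\gamma^{(2)}$, with non-negative matrices satisfying
\begin{equation}\label{claim}
\E[\Tr(T_\gamma^{(1)})^{q/2};\Omega]\lesssim n\kappa^q\gamma^{3/2-q}\mathbf 1(\gamma\le\kappa^2),\qquad\E[\Tr T_\gamma^{(2)};\Omega]\lesssim n\sqrt\gamma .
\end{equation}
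As $q<3/2$, both bounds sum geometrically over $\gamma$. The proposition then follows from~\eqref{weyl} and $N(A,s)\le s^{-r}\Tr A^r$.

To prove~\eqref{claim}, put $\Delta:=\gamma+\theta^2$. The map $\log z\mapsto\zeta$ is univalent on the disc of radius $\min(v,1)/2$ around $v+\ii\theta$. Its derivative at the centre has modulus at least $\varphi'(v)$. By Koebe's theorem and~\eqref{geom}, the image contains a disc of radius $c_1\Delta$ around $\zeta$. On that disc $|z|^2-1$ changes by a bounded factor.

Let $c_2>0$ be small. We define the \emph{core} of the line to be the set $|\theta|\le c_2\kappa$ if $\gamma\le c_2^2\kappa^2$, and the empty set otherwise.

Outside the core, $v\sim r$ for $|\theta|\le1$. Cauchy's formula and~\eqref{HS} give $\E[\|R'\|_2^2;\Omega]\lesssim n\Delta^{-2}(|z|^2-1)^{-1}$. The expected trace of this part of $T_\gamma$ is thus at most $Cn\gamma^2(1+\int\Delta^{-2}\dd\theta)\lesssim n\sqrt\gamma$. We include it in $T_\gamma^{(2)}$.

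In the core, $r\sim\kappa$, $v\sim\Delta/\kappa$ and $|\zeta-\ed|\lesssim c_2\kappa^2$. Let $|\zeta'-\zeta|=c_1\Delta$. For $c_2$ small, Proposition~\ref{prop:flow} applies at $\zeta'$ for all the scales $\Delta_j:=2^jC\Delta\le c_0\kappa^2$, $0\le j\le J$. With $\eta^{(j)}:=\Delta_j^{3/2}/\kappa$ we have $\eta^{(J)}\sim\kappa^2$. Use the singular value decomposition of $\zeta'-X$ to write $R(\zeta')=R^{(1)}+R^{(2)}$, where $R^{(1)}$ corresponds to $\sigma_i\le\eta^{(J)}$.

For $\sigma_i\le\eta^{(0)}$ we use $\sigma_i^{-q}\le(\eta^{(0)})^{2-q}\sigma_i^{-2}$ and~\eqref{HS}. For the other singular values we use Proposition~\ref{prop:flow}. Since $q>4/3$, this gives
\begin{equation}\label{R1}
\E[\|R^{(1)}\|_q^q;\Omega]\lesssim\sum_{j=0}^J\frac{n\Delta_j^2}{\kappa}(\eta^{(j)})^{-q}\lesssim n\kappa^{q-1}\Delta^{2-3q/2}.
\end{equation}
Moving $\zeta'$ to $\ed+\kappa^2$ changes each singular value by $O(\kappa^2)$. Therefore
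\begin{equation}\label{R2}
\E[\|R^{(2)}\|_2^2;\Omega]\lesssim\E[\|R(\ed+\kappa^2)\|_2^2;\Omega]\lesssim n/\kappa .
\end{equation}

Partition the core into $\omega$-intervals $I$ whose length has order $\Delta$ and is at most $c_1\Delta$, with $\Delta$ evaluated at the midpoint. The contribution of $I$ to $T_\gamma$ is $V_IV_I^*$, where $V_I\colon L^2(I;\CC^n)\to\CC^n$ is given by
\[
V_If:=\gamma\int_IR'(\zeta)f(\omega)\dd\omega=\frac{\gamma}{2\pi\ii}\oint R(\zeta')\int_I\frac{f(\omega)\dd\omega}{(\zeta'-\zeta)^2}\dd\zeta' .
\]
The contour is the circle of radius $c_1\Delta$ around the midpoint. The inner integral is an operator of norm $O(\Delta^{-3/2})$. Splitting $R(\zeta')$ gives $V_I=V_I^{(1)}+V_I^{(2)}$. Any Schatten norm of $V_I^{(i)}$ is at most $C\gamma\Delta^{-1/2}$ times the average of the same norm of $R^{(i)}$ over the circle.

The number of intervals per unit of $\theta$ has order $\kappa/\Delta$. By~\eqref{R1}, \eqref{R2} and Jensen's inequality,
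\begin{align*}
\sum_I\E[\|V_I^{(1)}\|_q^q;\Omega]&\lesssim n\kappa^q\gamma^q\int_\R\Delta^{1-2q}\dd\theta\lesssim n\kappa^q\gamma^{3/2-q},\\
\sum_I\E[\|V_I^{(2)}\|_2^2;\Omega]&\lesssim n\gamma^2\int_\R\Delta^{-2}\dd\theta\lesssim n\sqrt\gamma .
\end{align*}
Now~\eqref{claim} follows from $V_IV_I^*\le2\sum_iV_I^{(i)}V_I^{(i)*}$ and~\eqref{weyl}.\qed

\section{The stability threshold: Proof of Proposition~\ref{prop:thr}}\label{sec:thr}
For $\delta_0\le\gamma\le1$ let $\mathcal V_\gamma\subset\CC^n$ be the sum of the generalised eigenspaces of $X$ for the eigenvalues with real part larger than $\ed-\gamma$. Let $Q_\gamma$ be the orthogonal projection onto $\mathcal V_\gamma^\perp$.

\begin{lemma}\label{lem:defl}
We have $\E[\dim\mathcal V_\gamma;\Omega]\lesssim n\gamma^{3/2}$. Moreover, on $\Omega$,
\begin{equation}\label{semigroup}
\|Q_\gamma e^{t(X-\ed)}\|\le n^Ce^{-\gamma t/2},\qquad t\ge0 .
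\end{equation}
\end{lemma}

\begin{proof}
On $\Omega$ the spectrum lies inside the ellipse $v=v_0$. So the eigenvalues in question satisfy $|\Re\zeta-\ed|\le\gamma$ and $|\Im\zeta|\lesssim\rho(\gamma)\sqrt\gamma$. Let $c_3>0$ be small.

If $\gamma\ge c_3\kappa^2$, these eigenvalues are within $O(\gamma)$ of $\ed+\gamma$. Schur's inequality gives $\dim\mathcal V_\gamma\lesssim\gamma^2\|R(\ed+\gamma)\|_2^2$, and we apply~\eqref{HS}.

If $\gamma<c_3\kappa^2$, we cover them by $O(\kappa/\sqrt\gamma)$ discs of radius $3\gamma$. We choose the centres $\zeta_j$ on the line $\Re\zeta=\ed+\gamma$, with $|\Im\zeta_j|\lesssim\kappa\sqrt\gamma$, so that $v(\zeta_j)\sim\gamma/\kappa$. The doubled discs lie in $\{|\zeta-\ed|\le\kappa^2/10\}$, where $|\nabla v|=|\zeta^2-4\tau|^{-1/2}\lesssim1/\kappa$. Proposition~\ref{prop:flow} thus applies on them with $\Delta=C\gamma$. Consider
\[
f(\zeta):=\log|\det(X-\zeta)|-\log|\det(\sqrt\tau W-\zeta)| .
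\]
The second term is harmonic on the doubled discs. By Jensen's formula, the number of eigenvalues in the $j$-th disc is at most
\[
\frac1{\log2}\Bigl(\frac1{2\pi}\int_0^{2\pi}f(\zeta_j+6\gamma e^{\ii\phi})\dd\phi-f(\zeta_j)\Bigr).
\]
At each point of the circle, $f\le Cn\gamma^2/\kappa$ with very high probability, and $f\le Cn\log n$ always on $\Omega$. At the centre, with very high probability,
\[
-f(\zeta_j)\lesssim\frac{n\gamma^2}\kappa+\frac{\gamma^3}{\kappa^2}\|R(\zeta_j)\|_2^2 .
\]
If this fails we bound the number of eigenvalues by $n$. By~\eqref{HS}, each disc contains $O(n\gamma^2/\kappa)$ eigenvalues in expectation on $\Omega$. This proves the first claim.

Since $\mathcal V_\gamma$ is invariant, $Q_\gamma R(\zeta)$ extends holomorphically to $\Re\zeta>\ed-\gamma$. So $\|Q_\gamma R\|^{1/2}$ is subharmonic there. The mean value inequality on discs of radius $\gamma/4$ and Lemma~\ref{lem:apriori} give $\|Q_\gamma R(\zeta)\|\le n^C$ for $\Re\zeta=\ed-\gamma/2$, $|\zeta|\le5$. Also $\|R(\zeta)\|\le1$ for $|\zeta|=5$. Integrating $e^{t(\zeta-\ed)}Q_\gamma R(\zeta)$ over the boundary of $\{|\zeta|\le5,\ \Re\zeta\le\ed-\gamma/2\}$ gives~\eqref{semigroup}.
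\end{proof}

We first show that $\alpha(X)>\ed-\gamma_1$ with probability tending to one, where $\gamma_1:=n^\epsilon\delta_0$. After passing to a subsequence, either $\delta=\delta_0$ or $\delta=\delta_0\log n$ is in regime (E) or (S). If $\alpha(X)\le\ed-\gamma_1$, then $Q_{\gamma_1}=1$. Splitting~\eqref{Sigma} at $t=(\log n)^2/\gamma_1$ and using~\eqref{semigroup}, we get $\Sigma_\delta\le(1+o(1))\Sigma_{2\delta}+1$ on $\Omega$. Since $s_{2\delta}\le s_\delta/2$, this implies
\[
N(\Sigma_\delta,3s_\delta/4)\le N(\Sigma_{2\delta},s_{2\delta}).
\]
By Proposition~\ref{prop:scale} and $\nu(3/4)>0=\nu(1)$, this event has probability tending to zero. The upper bound on $\alpha(X)$ is part of Lemma~\ref{lem:apriori}.

Now let $\gamma:=n^{2\epsilon}\delta_0$ and $Q:=Q_\gamma$. By Lemma~\ref{lem:defl} and Markov's inequality, $\dim\mathcal V_\gamma\le n^{5\epsilon}k_*$ with probability tending to one. Let $a>\alpha(X)>\ed-\gamma_1$. For $t\le(\log n)^2/\gamma$ we have $e^{-2(a-\ed)t}\le(1+o(1))e^{-2\delta_0t}$, and for larger $t$ we use~\eqref{semigroup}. Uniformly in $a$, this gives
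\[
Q\Sigma(a)Q\le(1+o(1))\,Q\Sigma_{\delta_0}Q+1 .
\]
By interlacing, $N(QAQ,s)\le N(A,s)\le N(QAQ,s)+\dim\mathcal V_\gamma$ for every $A\ge0$. This proves Proposition~\ref{prop:thr}, and completes the proof of Theorem~\ref{main}.\qed

\end{document}
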